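\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title{On uniqueness for uncorrelated local stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local stochastic volatility model calibrated to all European options solves a McKean--Vlasov equation with a conditional expectation in its diffusion coefficient. We prove that uniqueness in law fails for this equation even when the initial price is deterministic and the variance factor is bounded above and below and independent of the driving Brownian motion. We construct one such factor, consisting of finitely many smooth deterministic scenarios, which admits a continuum of calibrations to the Black--Scholes market and to every other regular market. With two scenarios the calibration is unique.
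\end{abstract}

\subjclass[2020]{60H10, 35K55, 35A02, 91G20}
\keywords{local stochastic volatility, Markovian projection, fake Brownian motion, uniqueness}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The equation, its marginals and scaling}

The calibrated local stochastic volatility model is the equation
\begin{equation}
\label{SDE}
dX_t=\sigma(t,X_t)\sqrt{\frac{V_t}{\E[V_t\,|\,X_t]}}\;dW_t,\qquad X_0=x_0 .
\end{equation}
Here $X$ is the price of an asset, $W$ is a Brownian motion, and $V$ is a given positive process, the variance factor. The function $\sigma$ is the local volatility, which Dupire's formula~\cite{Dup} extracts from the prices of European options.

Given $X_t$, the squared diffusion coefficient has mean $\sigma^2(t,X_t)$. By Gy\"ongy's theorem~\cite{Gyo}, $X$ should then have the same one-dimensional marginals as the solution of
\begin{equation}
\label{LV}
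dZ_t=\sigma(t,Z_t)\,dW_t,\qquad Z_0=x_0,
\end{equation}
and hence the same option prices. Calibrating the model means finding the \emph{leverage function} $\sigma(t,x)\,\E[V_t|X_t=x]^{-1/2}$.

\medskip

If $\sigma=1$ and $x_0=0$, the equation is invariant under $(X_t,V_t)\mapsto(\lambda^{-1}X_{\lambda^2t},V_{\lambda^2t})$. This scaling preserves the class of factors bounded between two positive constants, for which~\eqref{SDE} is uniformly elliptic. We work in this class, and in the \emph{uncorrelated} case, where $V$ is independent of $W$.

\subsection{Calibrated models and their uniqueness}

Equation~\eqref{SDE} is routinely solved by the particle method of Guyon and Henry-Labord\`ere, who posed its well-posedness as an open problem~\cite[Chapter 11]{GHL}. The conditional expectation is not a weakly continuous function of the law, so the usual theory of McKean--Vlasov equations does not apply.

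Abergel-Tachet~\cite{AT} obtained short time existence for the associated PDE under a smallness condition. Jourdain-Zhou~\cite{JZ} constructed global weak solutions, for any initial law, when the factor takes finitely many values in a restricted range. For $\sigma=1$ and $x_0=0$ these are fake Brownian motions: martingales with the marginals of Brownian motion, but not its law.

As for uniqueness, Lacker-Shkolnikov-Zhang~\cite{LSZ} proved it among stationary solutions, for an independent factor and a confining drift. Regularized equations were treated by Djete~\cite{Dje}, Bayer-Belomestny-Butkovsky-Schoenmakers~\cite{BBBS} and Mustapha~\cite{Mus}. The last of these papers gives uniqueness for an independent factor with finitely many values in a small range, and small regular data. The recent preprint~\cite{MI} studies well-posedness through the mutual information between the price and the factor.

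These are all positive results, and independence of the factor is a recurring assumption in them. One is led to ask: {\bf if the initial price is known, and the factor is independent of $W$ and bounded above and below, do the option prices determine the model?}

We show that they do not. We know of no earlier counterexample in this setting.

\subsection{The reduction to finitely many scenarios}

From now on the factor is
\begin{equation}
\label{factor}
V_t=v_Y(t).
\end{equation}
The random variable $Y$ takes values in a finite set $\Y$ of \emph{labels}, with \emph{weights} $\pi_i=\mathbb P(Y=i)>0$. The \emph{speeds} $v_i$ are deterministic, measurable, and bounded between two positive constants. Constant speeds give the basic model of~\cite{JZ}.

Let $I$ be the open interval in which $Z$ lives, let $g(t,\cdot)$ be the density of $Z_t$, and put $h=\sigma^2g$. Both $g$ and $h$ are extended by zero outside $I$. An affine change of the price variable reduces matters to $x_0=0$ and $\sigma(0,0)=1$. Write $\gamma(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. We call the market \emph{regular} on $[0,T]$ if the following conditions hold.
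\begin{itemize}
\item[(M1)] $g$ and $h$ are smooth and positive on $(0,T]\times I$ and continuous on $(0,T]\times\R$. They tend to $0$ as $|x|\to\infty$, locally uniformly in $t\in(0,T]$.
\item[(M2)] $\pd_tg=\frac12\pd_x^2h$ on $(0,T)\times\R$, $\int xg\,dx=0$, and $\int x^2g(t,x)\,dx=\int_0^t\!\int h<\infty$.
\item[(M3)] As $\lambda\to0$, both $\lambda g(\lambda^2t,\lambda x)$ and $\lambda h(\lambda^2t,\lambda x)$ tend to $\gamma(t,x)$ uniformly on $[1,2]\times\R$, and $\lambda^{-2}\int x^2g(\lambda^2,x)\,dx\to1$.
\end{itemize}
For the Bachelier and Black--Scholes markets, these conditions are read off the explicit densities. By the parametrix construction~\cite[Chapter 1]{Fri}, they also hold if, before normalization, $\sigma(t,x)$ equals $\tilde\sigma(t,x)$ or $x\tilde\sigma(t,\log x)$ with $\tilde\sigma\in C_b^\infty$ and $\inf\tilde\sigma>0$.

A \emph{calibrated model} is a weak solution of~\eqref{SDE},~\eqref{factor} on $[0,T]$ such that $Y$ is measurable at time $0$ and $X_t$ has density $g(t,\cdot)$ for all $t>0$. In particular, $Y$ is independent of $W$. The densities $p_i(t,x)\,dx=\mathbb P(X_t\in dx,\,Y=i)$ then solve
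\begin{equation}
\label{FP}
\pd_tp_i=\frac12\pd_x^2q_i,\qquad q_i=h\,\frac{v_ip_i}{\sum_jv_jp_j},\qquad \sum_ip_i=g,
\end{equation}
with $q_i=0$ outside $I$.

\subsection{Obtained results}

\subsubsection{Non-uniqueness}

\begin{theorem}
\label{main}
There exist a finite set $\Y$, weights $\pi_i$, constants $\bar v,\theta>1$ and smooth speeds $v_i:(0,\infty)\to[1,\bar v]$, with $v_i(\theta t)=v_i(t)$, which have the following property. For every $T>0$ and every regular market on $[0,T]$, there is a family $X^\alpha$, $\frac1{10}<\alpha<\frac9{10}$, of calibrated models such that
\begin{itemize}
\item[(i)] the laws of the processes $X^\alpha$ on $C([0,T])$ are pairwise distinct;
\item[(ii)] no two of their leverage functions agree almost everywhere;
\item[(iii)] for some date $t_*\in(0,T]$ and some bounded function $F$, one has $\E F(X^\alpha_{t_*},V_{t_*})=\alpha$ for all $\alpha$.
\end{itemize}
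\end{theorem}

The proof is completed in Section~\ref{sec:proofs}.

\begin{remark}
The factor does not depend on the market. For $\sigma=1$, the theorem gives a continuum of continuous fake Brownian motions which solve the same equation.
\end{remark}

\begin{remark}
Equation~\eqref{SDE} is unchanged if $V$ is multiplied by a positive function of time. The conclusion therefore also holds for the speeds $e^{-1/t}v_i(t)$, which are smooth on $[0,\infty)$ but vanish at $0$.
\end{remark}

\subsubsection{Two scenarios}

The next statement, also proved in Section~\ref{sec:proofs}, shows that a counterexample needs at least three labels.

\begin{proposition}
\label{two}
If $\Y$ has two elements, all calibrated models for a given factor and a given regular market have the same leverage function almost everywhere.
\end{proposition}

\subsection{Summary of the proof and link with shadows}

Since $\sum q_i=h$, the labels share a fixed amount of variance at each point. When their speeds are far apart, the fastest label present takes nearly all of it. Any set $A$ of fastest labels then evolves almost autonomously. Over a short time $\tau$, its potential $U_A(x)=\E[|X_t-x|;\,Y\in A]$ follows the rule
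$$
U_A\longmapsto\conv(U_A+\tau h),
$$
where $\conv$ denotes the convex envelope. This operation is closely related to the shadow of Beiglb\"ock-Juillet~\cite{BJ}. The convex envelope formula for shadows is due to Beiglb\"ock-Hobson-Norgilas~\cite{BHN}, and shadows along a family of marginals were constructed by Br\"uckerhoff-Huesmann-Juillet~\cite{BHJ}.

The rule does not increase uniform distances, so a fixed ranking of the labels gives a stable evolution. Our main observation is that a changing ranking can amplify. We find five successive rankings which read a number $z\in[0,1]$ from the distribution of one label and write $\frac54z-\frac18$, truncated to $[0,1]$, into the distribution of another. This map has two attracting fixed points. We repeat the five rankings along a geometric sequence of times accumulating at $0$. The value of $z$ is then remembered from arbitrarily small scales, although the initial condition does not specify it.

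\subsection{Related results and questions}

\subsubsection{Instability and non-uniqueness}
The principle that instability in self-similar variables produces non-uniqueness is familiar from the work of Jia-\v Sver\'ak~\cite{JS} on the Navier--Stokes equations. That priority rules for a shared resource can be unstable is known in queueing theory, from the networks of Lu-Kumar~\cite{LK} and Rybko-Stolyar~\cite{RS}. Factors of the form~\eqref{factor} were used for a different counterexample by Beiglb\"ock-Friz-Sturm~\cite{BFS}.

\subsubsection{Other factors}
Our speeds oscillate as $t\to0$, and both their range and their number are large. Theorem~\ref{main} says nothing about factors which are continuous and positive at $t=0$, such as constant speeds or the Heston variance. We do not know the least number of labels for which uniqueness can fail.

\subsection{Plan of this paper}

Section~\ref{sec:dominant} derives the convex envelope rule, with error bounds valid for every solution. Section~\ref{sec:amp} describes the five rankings in the limiting dynamics, and Section~\ref{sec:scen} realizes them with actual speeds. The main results follow in Section~\ref{sec:proofs}. The appendices contain the maximum principle and the existence theory for~\eqref{FP}.

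\subsection{Notations and conventions}

\begin{itemize}
\item $C$ is an absolute constant, and $C_w$ may depend on a parameter $w$.
\item $\|\cdot\|$ is the supremum norm in $x\in\R$, and $\gamma_1=\gamma(1,\cdot)$.
\item $\conv f$ is the largest convex function below $f$. It is positively homogeneous in $f$, and $\|\conv f-\conv f'\|\le\|f-f'\|$.
\item The \emph{potential} of a measure $\mu$ is $x\mapsto\int|x-y|\,d\mu(y)$. That of $\frac12(\delta_r+\delta_{-r})$ is $e_r(x)=\max(|x|,r)$.
\end{itemize}

A \emph{solution} of~\eqref{FP} on a time interval contained in $(0,T]$ is a family of functions $p_i\ge0$, weakly continuous in time, which satisfies~\eqref{FP} in the sense of distributions, together with $\int p_i\,dx=\pi_i$ and $\int xp_i\,dx=0$.

\section{Analysis of dominant sets of labels}
\label{sec:dominant}

\subsection{The equation satisfied by potentials}

Consider a solution of~\eqref{FP}. For $A\subset\Y$, let $\pi_A$, $P_A$, $Q_A$ be the sums of $\pi_i$, $p_i$, $q_i$ over $A$, and let $U_A(t,\cdot)$ be the potential of $P_A(t,\cdot)$. It is convex and $\pi_A$-Lipschitz, and
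\begin{equation}
\label{pot}
\pd_x^2U_A=2P_A\in[0,2g],\qquad \pd_tU_A=Q_A\in[0,h].
\end{equation}
For the second identity, test~\eqref{FP} against $|\cdot|*\psi$ with $\psi\in C_c^\infty$. A cutoff at distance $R$ causes an error $O(R^{-1})\iint h$, which disappears as $R\to\infty$. By the Jensen and Cauchy--Schwarz inequalities and (M3), we also have, for small $t$,
\begin{equation}
\label{apriori}
0\le U_A(t,x)-\pi_A|x|\le\sqrt{2\pi_At}.
\end{equation}

Set
$$
K=\frac{20}{19},\qquad T_k=K^{2k}\quad(k\in\mathbb Z),
$$
and call $[T_k,T_{k+1}]$ the $k$-th \emph{period}. In the \emph{variables of period $k$}, we divide times by $T_k$, divide positions and potentials by $\sqrt{T_k}$, and multiply $p_i,q_i,g,h$ by $\sqrt{T_k}$. The period becomes $[1,K^2]\subset[1,2]$, and~\eqref{FP},~\eqref{pot},~\eqref{apriori} are unchanged. These variables are used in the rest of this section.

Let $\Lambda>1$. We write $\omega$ for any error which can be made arbitrarily small by taking $\Lambda\ge\Lambda_0$ and $k\le k_0$. Here $\Lambda_0$ depends only on the desired accuracy, and $k_0$ only on the accuracy and the market. For instance, (M3) gives
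\begin{equation}
\label{close}
\|g-\gamma\|+\|h-\gamma\|+\int|y|\,|g-\gamma|\,dy\le\omega\qquad\text{for }t\in[1,K^2].
\end{equation}

\subsection{Comparison with convex subsolutions}

A set $A\subset\Y$ is \emph{dominant} on $[t_0,t_1]\subset[1,K^2]$ if
$$
\min_{i\in A}v_i(t)\ge\Lambda\max_{i\notin A}v_i(t)
$$
for all $t\in[t_0,t_1]$ outside a set $\mathcal E$ of measure at most $1/\Lambda$. At such times, the formula for $q_i$ gives
\begin{equation}
\label{compl}
(h-Q_A)P_A=hP_A\,\frac{\sum_{i\notin A}v_ip_i}{\sum_iv_ip_i}\le\frac{gh}{\Lambda}.
\end{equation}

\begin{lemma}
\label{comparison}
Let $A$ be dominant on $[t_0,t_1]$. Let $\Phi(t,x)$ be convex and $1$-Lipschitz in $x$ and Lipschitz in $t$, with $\pd_t\Phi\le\gamma$. Then, for $t\in[t_0,t_1]$,
$$
\sup_x\,(\Phi-U_A)(t,x)\le\sup_x\,(\Phi-U_A)(t_0,x)+\omega .
$$
\end{lemma}

\begin{proof}
Denote the supremum on the right by $S$. Fix $\ve\in(0,\frac12)$, choose $L\ge1$ such that $\gamma\le\ve$ on $[1,2]\times\{|x|\ge L\}$, and put $\delta=\ve/L^2$. Take $\Lambda\ge2/(\ve\delta)$, and take $k$ so negative that $g$ and $h$ are within $\ve$ of $\gamma$. In particular $g,h\le1$.

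Mollifying $\Phi$ in $x$ at scale $\ve$ gives a convex function $\Phi^\ve$ with bounded second derivative, such that $|\Phi^\ve-\Phi|\le\ve$ and $\pd_t\Phi^\ve\le\gamma+\ve\le1$. Define
$$
\zeta(t)=4\ve(t-t_0)+2\,|\mathcal E\cap[t_0,t]|\le5\ve,\qquad \Theta=\Phi^\ve-U_A+\delta x^2-\zeta .
$$
For $|x|\ge L$ we have $\pd_t(\Phi^\ve-U_A)\le2\ve$, so $\Phi^\ve-U_A-\zeta\le S+\ve$ there. Hence $\Theta\le S+2\ve$ on the parabolic boundary of $(t_0,t_1)\times(-L,L)$.

Inside this rectangle, $\Theta_{xx}\ge2\delta-2P_A\ge-2$. There are three cases.
\begin{itemize}
\item If $t\in\mathcal E$, then $\Theta_t\le-1\le\frac\ve2\Theta_{xx}$.
\item If $t\notin\mathcal E$ and $P_A\ge\delta/2$, then $h-Q_A\le\ve$ by~\eqref{compl}. Thus $\Theta_t\le h+2\ve-Q_A-4\ve\le-\ve\le\frac\ve2\Theta_{xx}$.
\item If $t\notin\mathcal E$ and $P_A<\delta/2$, then $\Theta_{xx}\ge\delta$, so $\Theta_t\le1\le\delta^{-1}\Theta_{xx}$.
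\end{itemize}
Therefore $\Theta_t\le c\,\Theta_{xx}$ almost everywhere, with $c(t,x)\in\{\ve/2,1/\delta\}$. Lemma~\ref{ABP} gives $\Theta\le S+2\ve$ in the rectangle. It follows that $\Phi-U_A\le S+8\ve$ on $[t_0,t_1]\times\R$.
\end{proof}

\subsection{Fast, slow and sorted sets}

For $r\ge0$, let $\Gamma_r(t,\cdot)$ be the potential of $\gamma(t,y)\mathbf 1_{|y|\ge r\sqrt t}\,dy$, and let $m_r$ be the mass of this measure. Explicitly,
$$
\Gamma_r(t,x)=\begin{cases}2\sqrt t\,\gamma_1(r)&\text{if }|x|\le r\sqrt t,\\ \Gamma_0(t,x)-(1-m_r)|x|&\text{if }|x|\ge r\sqrt t.\end{cases}
$$
Since $\pd_t\Gamma_0=\gamma$, we get $\pd_t\Gamma_r=\min(\gamma(t,x),\gamma(t,r\sqrt t))$. So $\Gamma_r$ is admissible in Lemma~\ref{comparison}. It is also self-similar: $\Gamma_r(K^2,Kx)=K\Gamma_r(1,x)$.

\begin{corollary}
\label{cor}
\begin{itemize}
\item[(i)] If $A$ is dominant on $[t_0,t_1]\subset[1,1+\delta]$, then
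$$
\big\|U_A(t_1)-\conv\big(U_A(t_0)+(t_1-t_0)\gamma_1\big)\big\|\le\delta^2+\omega .
$$
\item[(ii)] Let $f$ be the potential of a measure of mass at most $\mu$ supported in $[-1,1]$, and let $\eta>0$ be small in terms of $\mu$. If $\Y\setminus A$ is dominant on $[t_0,t_1]$, then every $A'\subset A$ satisfies
$$
\|U_{A'}(t_1)-U_{A'}(t_0)\|\le2\|U_A(t_0)-\eta f\|+2\mu\eta^{3/2}+\omega .
$$
\item[(iii)] One has $\|U_\Y-\Gamma_0\|\le\omega$. If $r>0$ and $\pi_A=m_r$, then $U_A\le\Gamma_r+\omega$.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Call the envelope $\Psi$. We have $|\gamma-\gamma_1|\le\delta$ on the interval. By~\eqref{pot} and~\eqref{close}, the convex function $U_A(t_1)$ lies below $U_A(t_0)+(t_1-t_0)\gamma_1+\delta^2+\omega$, hence below $\Psi+\delta^2+\omega$.

Next, $0\le\Psi-U_A(t_0)\le(t_1-t_0)\gamma_1$, so the convex function $\Psi$ is $1$-Lipschitz. The lower bound follows from Lemma~\ref{comparison} with
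$$
\Phi(t)=U_A(t_0)+\frac{t-t_0}{t_1-t_0}\big(\Psi-U_A(t_0)\big)-\delta(t-t_0).
$$

\medskip\noindent
$(iii)$ The first bound follows from~\eqref{close}. For the second, fix $(t,x)$, and subtract from $y\mapsto|x-y|$ the affine function which agrees with it at $\pm r\sqrt t$. The difference $\varphi$ is nonpositive between these points and satisfies $0\le\varphi(y)\le2|y|$ outside. The two measures being compared have the same mass and mean, so
$$
U_A-\Gamma_r=\int\varphi P_A\,dy-\int\varphi_+\gamma\,dy\le\int\varphi_+(g-\gamma)\,dy\le\omega .
$$

\medskip\noindent
$(ii)$ Let $\tilde f$ be $f$ mollified at scale $\sqrt\eta$. Then $\|\tilde f-f\|\le\mu\sqrt\eta$, and $\eta\tilde f''$ is supported in $[-2,2]$ and bounded by $C\mu\sqrt\eta$. For small $\eta$, the function $\Phi=\Gamma_0-\eta\tilde f$ is thus convex and $1$-Lipschitz. Apply Lemma~\ref{comparison} to $\Y\setminus A$, noting that $\Phi-U_{\Y\setminus A}=U_A-\eta\tilde f+(\Gamma_0-U_\Y)$. This gives
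$$
U_A(t_1)\le\eta\tilde f+\|U_A(t_0)-\eta\tilde f\|+\omega\le U_A(t_0)+2\|U_A(t_0)-\eta\tilde f\|+\omega .
$$
All potentials are nondecreasing in time, so the increment of $U_{A'}$ lies between $0$ and that of $U_A$.
\end{proof}

\section{An amplifier for the limiting dynamics}
\label{sec:amp}

This section concerns convex functions only.

\subsection{Reduction to a bounded interval}

The Gaussian $\gamma_1$ is strictly concave on $[-1,1]$ and convex on each of the two remaining half-lines. Put
$$
\beta=(\gamma_1-\gamma_1(1))_+,\qquad E_\tau f=\conv(f+\tau\beta).
$$
The remainder $\gamma_1-\beta$ will be absorbed by a very fast label placed at $\pm1$, which we call the \emph{wall}. Given $\tau_*>0$, its potential after time $\rho\in[0,\tau_*]$ will be
$$
b_\rho=\tau_*e_1+\rho(\gamma_1-\beta).
$$
This function is constant on $[-1,1]$, and it is convex because $|\gamma_1'(1)|<1$.

\begin{lemma}
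\label{wall}
Let $f$ be convex and $\tau\ge0$.
\begin{itemize}
\item[(i)] $E_\tau f$ equals $f$ outside $(-1,1)$. On $[-1,1]$, it is the convex envelope of the restriction of $f+\tau\beta$.
\item[(ii)] If $0\le\rho\le\rho+\tau\le\tau_*$, then $\conv(b_\rho+f+\tau\gamma_1)=b_{\rho+\tau}+E_\tau f$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The envelope on $[-1,1]$ lies above $f$ and agrees with $f$ at $\pm1$. Its extension by $f$ is therefore convex. This extension lies below $f+\tau\beta$ and above every other convex minorant.

\medskip\noindent
$(ii)$ The right-hand side is a convex minorant of $b_\rho+f+\tau\gamma_1=b_{\rho+\tau}+f+\tau\beta$, with equality outside $(-1,1)$. It is maximal on $[-1,1]$ by $(i)$, since $b_{\rho+\tau}$ is constant there.
\end{proof}

A \emph{move} of duration $\tau$ takes an ordered pair of convex inputs to a pair of outputs:
\begin{equation}
\label{move}
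(f,f')\longmapsto\big(E_\tau f,\;E_\tau(f+f')-E_\tau f\big).
\end{equation}
It describes two sets of labels ranked just below the wall, the first being the faster.

\subsection{Lattice potentials}

A \emph{lattice potential} is the potential of an even measure on $\{0,\pm\frac12,\pm1\}$. It is determined by the mass of this measure and by its \emph{slopes} $(F_0,F_1)$ on $(0,\frac12)$ and $(\frac12,1)$. The only constraint is $0\le F_0\le F_1\le\text{mass}$. Thus $e_0$ has slopes $(1,1)$ and $e_{1/2}$ has slopes $(0,1)$. Set
$$
\kappa_1=2\big(\beta(0)-\beta(\tfrac12)\big),\qquad\kappa_2=2\beta(\tfrac12),\qquad\kappa=\frac{\kappa_1+\kappa_2}2=\beta(0),\qquad d=\kappa_2-\kappa_1 .
$$
These four numbers are positive, the last one by strict concavity.

\begin{lemma}
\label{lattice}
Let $f$ be a lattice potential with slopes $(F_0,F_1)$, and put $(a,b)=(F_0-\tau\kappa_1,F_1-\tau\kappa_2)$. Then $E_\tau f$ is a lattice potential of the same mass. Its slopes are $(a_+,b_+)$ if $a\le b$, and both equal $\frac12(a+b)_+$ if $a\ge b$.
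\end{lemma}

\begin{proof}
The function $f+\tau\beta$ is concave between consecutive lattice points, so it has the same envelope as its piecewise affine interpolant. The interpolant is even, with slopes $a$ and $b$. Its envelope on $[0,1]$ keeps these slopes if $a\le b$ and averages them if $a\ge b$. Passing to $[-1,1]$ replaces negative slopes by $0$.
\end{proof}

The next lemma reduces an arbitrary input to a single number. For $u$ convex and $1$-Lipschitz, define
$$
z(u)=\tfrac12\big(u(1)+u(-1)\big)-u(0)\in[0,1].
$$
If $u$ is the potential of $\mu$, then $z(u)=\int(1-|y|)_+\,d\mu(y)$.

\begin{lemma}
\label{read}
Let $u$ be convex and $1$-Lipschitz, and let $\tau=4/d$. In the move of duration $\tau$ with inputs $(u,\tau\kappa e_0)$, the second output is the lattice potential of mass $\tau\kappa$ with slopes $(z(u),z(u))$.
\end{lemma}

\begin{proof}
On any interval, $u$ lies below its chord by at most twice the distance to the nearer endpoint. By concavity, $\tau\beta\ge\tau\kappa(1-|x|)\ge2(1-|x|)$ on $[-1,1]$. Hence $E_\tau u$ is the chord of $u$ on this interval.

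On $[0,1]$, the function $\beta$ exceeds its chord by $d/4$ at the midpoint, hence by at least $\frac d2\min(x,1-x)$ everywhere. So $u+\tau\kappa e_0+\tau\beta$ lies above its chord on $[0,1]$, and likewise on $[-1,0]$. Its piecewise affine interpolant at $-1,0,1$ has a jump of slope $2z(u)\ge0$ at the origin. This interpolant is therefore the envelope.

The difference of the two envelopes equals $\tau\kappa-z(u)$ at $0$, equals $\tau\kappa|x|$ for $|x|\ge1$, and is affine on $[-1,0]$ and on $[0,1]$. This is the stated potential.
\end{proof}

\subsection{The five moves}
\label{sec:table}

Let $\tau^\circ=\frac3{2d}+\frac2\kappa$, and let $s\in[-2,2]$ be a parameter. Starting from a convex $1$-Lipschitz function $u$, perform the following moves. A dash marks an absent input or an output which is not used again.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
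\hline
Move & Duration & First input & Second input & \multicolumn{2}{c|}{Outputs}\\ \hline\hline
1 & $\tau_1=4/d$ & $u$ & $\frac{4\kappa}d\,e_0$ & -- & $G_1$\\ \hline
2 & $\tau_2=1/\kappa_1$ & $G_1+\frac{\kappa_2}{\kappa_1}e_{1/2}$ & $e_0$ & $G_2$ & $G_3$\\ \hline
3 & $\tau_3=1/d$ & $G_2+\frac\kappa d\,e_0$ & $e_{1/2}$ & $G_4$ & $G_5$\\ \hline
4 & $\tau_4=1/\kappa_1$ & $G_5+\frac{\kappa_2}{\kappa_1}e_{1/2}$ & -- & $G_6$ & --\\ \hline
5 & $\tau_5=\tau^\circ+s/\kappa$ & $G_3+G_4+G_6+(\kappa\tau^\circ-\frac{15}8)e_0$ & $e_0$ & -- & $G_7$\\ \hline
\end{tabular}
\end{center}

\medskip

We fix $\tau_*$ to be the total duration when $s=2$. The eight positive multiples of $e_0$ and $e_{1/2}$ in the table, together with the wall $\tau_*e_1$, are the nine \emph{fresh potentials}. They depend neither on $u$ nor on $s$.

\begin{proposition}
\label{amplifier}
All the $G_j$ are lattice potentials, and
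$$
G_7=c\,e_0+(1-c)\,e_1,\qquad c=c_s(z(u)),\qquad\text{where}\quad c_s(z)=\min\Big(1,\big(\tfrac54z-\tfrac18-s\big)_+\Big).
$$
\end{proposition}

\begin{proof}
Write $z=z(u)$. By Lemma~\ref{read}, $G_1$ has slopes $(z,z)$. For each later move, we apply Lemma~\ref{lattice} to the first input and to the sum of the inputs.

In move 2, the pairs $(a,b)$ are $(z-1,z)$ and $(z,z+1)$. So $G_2$ has slopes $(0,z)$ and $G_3$ has slopes $(z,1)$.

In move 3, they are $(\frac12,z-\frac12)$ and $(\frac12,z+\frac12)$. So $G_4$ has slopes $(\frac z2,\frac z2)$ and $G_5$ has slopes $(\frac{1-z}2,\frac{1+z}2)$.

In move 4, the pair is $(-\frac{1+z}2,\frac{1+z}2)$. So $G_6$ has slopes $(0,\frac{1+z}2)$.

The sum $G_3+G_4+G_6$ thus has slopes $(\frac32z,\frac32+z)$. For the first input of move 5,
$$
a-b=\frac{z-3}2+\tau_5d\ge0,\qquad y:=\frac{a+b}2=\frac54z-\frac98-s .
$$
Adding $e_0$ keeps $a-b$ and increases $y$ by $1$. Both slopes of $G_7$ therefore equal $(y+1)_+-y_+=c_s(z)$.

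Finally, $G_3$, $G_5$ and $G_7$ are even, affine between lattice points, and equal to $|x|$ outside $(-1,1)$. Their slopes satisfy $0\le F_0\le F_1\le1$, so they are lattice potentials of mass $1$.
\end{proof}

\section{Construction of the scenarios}
\label{sec:scen}

To run the five moves in every period, we need a steady supply of labels concentrated near $0$, $\pm\frac12$ and $\pm1$. We obtain it from six classes of labels with increasing speeds, which sort themselves by distance to the origin. A label which has been used is left to rest with its class until it is in place again.

\subsection{Weights and speeds}

The construction has three parameters, chosen in this order: a small $w\in(0,\frac14)$, a large integer $M$, and a large $\Lambda$. We set $\eta=M^{-2}$.

\step{The labels.} Let
$$
(r_1,\dots,r_6)=(0,\;w,\;\tfrac12,\;\tfrac12+w,\;1,\;1+w).
$$
The labels are divided into six \emph{classes}. The union $A_j$ of the classes $j,\dots,6$ has weight $m_{r_j}$.

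There are $M$ \emph{teams}, indexed by $\mathbb Z/M\mathbb Z$. Each team has one label for each of the nine fresh potentials. The label attached to $\mu e_r$ has weight $\mu\eta$. It belongs to class $1$, $3$ or $5$ according as $r=0$, $\frac12$ or $1$.

The teams have total weight at most $C/M$. Each class has one further label, called \emph{idle}, which carries the rest of its weight. This weight is positive for large $M$. Altogether $\Y$ has $9M+6$ elements.

We denote by $B_k$ the label of team $k \bmod M$ attached to the second input of move 5. It has weight $\eta$ and belongs to class $1$.

\step{The speeds.} We first define step functions $\tilde v_i$, in the variables of period $k$. The period begins with five consecutive intervals of lengths $\eta\tau_1,\dots,\eta\tau_5$, computed with $s=0$. Their union is the \emph{window}.

Each entry of the table in Section~\ref{sec:table} is \emph{carried} by a set of labels. The input $u$ is carried by $B_{k-1}$, and each fresh potential by its label in team $k\bmod M$. A sum is carried by the union of the sets carrying its terms. The first and second outputs of a move are carried by the same sets as its first and second inputs. In particular, $G_7$ is carried by $B_k$.

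In the $\ell$-th interval of the window, the speeds are
\begin{itemize}
\item $\Lambda^9$ for the wall of team $k\bmod M$;
\item $\Lambda^8$ and $\Lambda^7$ for the labels carrying, respectively, the first and the second input of move $\ell$;
\item $1$ for the labels carrying $G_3$ when $\ell=3$, and for those carrying $G_3$ or $G_4$ when $\ell=4$.
\end{itemize}
From the end of the window to the end of the period, $B_k$ has speed $1$. In all other cases a label is \emph{at rest}, which means that it has speed $\Lambda^j$, where $j$ is its class.

Now choose a smooth probability density $\chi$ supported in $[0,\frac1{20\Lambda}]$, and put
$$
v_i(t)=\int\tilde v_i(te^{-\rho})\chi(\rho)\,d\rho .
$$
These speeds are smooth, take values in $[1,\Lambda^9]$, and satisfy $v_i(K^{2M}t)=v_i(t)$. In the variables of any period, $v$ differs from $\tilde v$ only just after the six switching times, on a set of measure at most $1/\Lambda$.

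We also need perturbed speeds $v^{n,s}$, for $n\in\mathbb Z$ and $s\in[-2,2]$. They are defined in the same way, except that $\tau_5$ is computed with the parameter $s$ in period $n$. They are continuous in $(s,t)$ and agree with $v$ for $t\ge T_{n+1}$.

\subsection{The passage from one period to the next}

In the original variables, the number stored at time $T_k$ is
\begin{equation}
\label{zk}
z_k=\frac1\eta\int\Big(1-\frac{|x|}{\sqrt{T_k}}\Big)_+p_{B_{k-1}}(T_k,x)\,dx\in[0,1].
\end{equation}

\begin{proposition}
\label{period}
One can choose $w$, $M$ and $\Lambda$ so that every regular market admits an integer $k_0$, with $T_{k_0+1}\le T$, for which the following holds. Let $k\le k_0$, $n\in\mathbb Z$ and $s\in[-2,2]$. Then every solution of~\eqref{FP} on $[T_{k-M},T]$ with speeds $v^{n,s}$ satisfies
$$
\Big|z_{k+1}-\frac1{20}-\frac{19}{20}\,c_{s_k}(z_k)\Big|\le\frac1{20},
$$
where $s_k=s$ if $k=n$, and $s_k=0$ otherwise.
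\end{proposition}

\begin{proof}
We write $f\approx f'$ if
$$
\|f-f'\|\le Cw+C_wM^{-1/2}+C_{w,M}\,\omega .
$$
This bound is made as small as we wish by choosing $w$, then $M$, then $\Lambda$ and $k_0$. Only $k_0$ depends on the market.

\step{Step 1: The classes are sorted.} Fix $j\in\{2,\dots,6\}$. For $k-M\le m\le k$, let $S_m$ be the supremum of $\Gamma_{r_j}-U_{A_j}$ at the start of period $m$, in the variables of that period. We have $S_{k-M}\le1$, because $\Gamma_{r_j}(1,x)\le m_{r_j}|x|+1$ and $U_{A_j}\ge m_{r_j}|x|$.

During a window, the supremum grows by at most $\tau_*\eta$, since $\pd_t\Gamma_{r_j}\le1$ and $\pd_tU_{A_j}\ge0$. After the window, every label is at rest except $B_m$, which has speed $1$ and does not belong to $A_j$. So $A_j$ is dominant, and Lemma~\ref{comparison} bounds the supremum by $S_m+\tau_*\eta+\omega$ throughout the period. By the self-similarity of $\Gamma_{r_j}$,
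$$
S_{m+1}\le K^{-1}(S_m+\tau_*\eta+\omega).
$$
Iterate this inequality, and use Corollary~\ref{cor} $(iii)$ for the opposite bound and for $j=1$. We obtain, throughout period $k$,
$$
\|U_{A_j}-\Gamma_{r_j}\|\le K^{-M}+C(\eta+\omega),\qquad 1\le j\le6 .
$$

From now on we use the variables of period $k$. Let $j\in\{1,3,5\}$. The function $\Gamma_{r_j}-\Gamma_{r_{j+1}}$ is the potential of an even measure on $\{r_j\sqrt t\le|y|\le(r_j+w)\sqrt t\}$. During the window, its quotient by the mass of this measure is within $C(w+\eta)$ of $e_{r_j}$. By~\eqref{apriori}, removing the team labels from a class $A$ changes $U_A-\pi_A|x|$ by at most $CM^{-1/2}$, and it changes $\pi_A$ by at most $C/M$. Hence the idle label $i_j$ of class $j$ satisfies
\begin{equation}
\label{idle}
\pi_{i_j}^{-1}U_{i_j}\approx e_{r_j}\qquad\text{during the window.}
\end{equation}

\step{Step 2: The working team is in place.} Let $i$ be a label of team $k\bmod M$ in class $j$. It was last used in period $k-M$, or in the window of period $k-M+1$. So it has exactly the speed of $i_j$ from time $T_{k-M+2}$ until its first use in period $k$. On this interval, $\Theta=\pi_i^{-1}U_i-\pi_{i_j}^{-1}U_{i_j}$ solves
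$$
\pd_t\Theta=\frac{h\,v_i}{2\sum_lv_lp_l}\,\pd_x^2\Theta\qquad\text{in }I,
$$
and $|\pd_t\Theta|$ is bounded by a multiple of $h$. By Corollary~\ref{contraction}, $\|\Theta\|$ does not increase. By~\eqref{apriori}, its initial value is at most $C_w\eta^{-1/2}K^{-M}=C_wMK^{-M}$. Together with~\eqref{idle}, this shows that
\begin{equation}
\label{fresh}
\eta^{-1}U_i\approx\text{the fresh potential attached to }i
\end{equation}
at the time when $i$ is first used. For the wall, this time is $t=1$.

\step{Step 3: The window performs the five moves.} Run the table of Section~\ref{sec:table} with parameter $s_k$ and with $u=\eta^{-1}U_{B_{k-1}}(1,\cdot)$. This function is convex and $1$-Lipschitz, and $z(u)=z_k$.

We claim that the following holds at the end of each move. If $\rho$ is the total duration so far, the wall has $\eta^{-1}U\approx b_\rho$. If $G_j$ has been produced and not yet used, the set carrying it has $\eta^{-1}U\approx G_j$.

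Consider a move with duration $\tau$ and inputs $(f,f')$, which starts after a total duration $\rho$. By induction and~\eqref{fresh}, the wall and the two input sets start with $\eta^{-1}U\approx b_\rho$, $f$ and $f'$. Three sets are dominant during the move: the wall, the wall with the first input set, and the wall with both input sets. Apply Corollary~\ref{cor} $(i)$ with $\delta=\tau_*\eta$, and then Lemma~\ref{wall} $(ii)$. At the end of the move, these three sets have
$$
\eta^{-1}U\approx b_{\rho+\tau},\qquad \eta^{-1}U\approx b_{\rho+\tau}+E_\tau f,\qquad \eta^{-1}U\approx b_{\rho+\tau}+E_\tau(f+f').
$$
Taking differences gives the outputs in~\eqref{move}.

During moves 3 and 4, the labels of speed $1$ form a set with dominant complement. It carries the lattice potential $G_3$ or $G_3+G_4$, whose mass is an absolute constant. By Corollary~\ref{cor} $(ii)$, the approximations of $G_3$ and $G_4$ persist. This proves the claim.

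\step{Step 4: The result is stored.} At the end of the window, $\eta^{-1}U_{B_k}\approx G_7$. The set $\Y\setminus\{B_k\}$ is dominant for the rest of the period. By Corollary~\ref{cor} $(ii)$ and Proposition~\ref{amplifier},
$$
\eta^{-1}U_{B_k}(K^2,\cdot)\approx c\,e_0+(1-c)\,e_1,\qquad c=c_{s_k}(z_k).
$$
In the present variables, definition~\eqref{zk} reads
$$
z_{k+1}=\frac1{K\eta}\Big(\frac{U_{B_k}(K^2,K)+U_{B_k}(K^2,-K)}2-U_{B_k}(K^2,0)\Big).
$$
Therefore $z_{k+1}\approx1-\frac{1-c}K=\frac1{20}+\frac{19}{20}c$. It remains to choose the parameters so that the error is at most $\frac1{20}$.
\end{proof}

\section{Non-uniqueness and uniqueness}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{main}}

Fix the parameters given by Proposition~\ref{period}, and put $\bar v=\Lambda^9$ and $\theta=K^{2M}$. Given a regular market, let $t_*=T_{k_0+1}$, and let $\alpha\in(\frac1{10},\frac9{10})$.

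\step{Step 1: Solutions from a positive time.} Let $n\le k_0$, and consider any solution on $[T_{n-M},T]$ with speeds $v^{n,s}$. Proposition~\ref{period} applies to it for $n\le k\le k_0$.

Since $c_2\equiv0$ and $c_{-2}\equiv1$ on $[0,1]$, we have $z_{n+1}\le\frac1{10}$ if $s=2$, and $z_{n+1}\ge\frac9{10}$ if $s=-2$. Moreover, $c_0$ vanishes on $[0,\frac1{10}]$ and equals $1$ on $[\frac9{10},1]$. So each of these two inequalities passes from $z_k$ to $z_{k+1}$ for $n<k\le k_0$. Hence
$$
z_{k_0+1}\le\tfrac1{10}\quad\text{if }s=2,\qquad z_{k_0+1}\ge\tfrac9{10}\quad\text{if }s=-2 .
$$
By Proposition~\ref{existence}, there are $s\in[-2,2]$ and a solution $p^n$ on $[T_{n-M},T]$, with speeds $v^{n,s}$, for which $z_{k_0+1}=\alpha$.

\step{Step 2: The limit $n\to-\infty$.} On any compact subinterval of $(0,T]$, the speeds of $p^n$ eventually equal $v$. The bound~\eqref{H1} is uniform in $n$, and~\eqref{FP} bounds $\pd_tp^n$. By Lemma~\ref{compact}, a subsequence converges almost everywhere, and weakly at each time.

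By dominated convergence, the limit $p^\alpha$ is a solution on $(0,T]$ with speeds $v$. It satisfies~\eqref{H1} and $z_{k_0+1}=\alpha$. Since $p^\alpha_i\le g$, we have $p_i^\alpha(t)\to\pi_i\delta_0$ as $t\to0$.

\step{Step 3: From densities to processes.} As in~\cite{JZ}, we use the superposition principle of Figalli~\cite{Fig}, here in the form given by Trevisan~\cite[Theorem 2.5]{Tre}. It concerns a weakly continuous curve $(\mu_t)_{0\le t\le T}$ of probability measures which solves $\pd_t\mu=\frac12\pd_x^2(a\mu)$, with $a\ge0$ Borel and $\iint a\,d\mu_t\,dt<\infty$. It asserts that $(\mu_t)$ is the family of marginals of a solution to the martingale problem for $\frac12a\pd_x^2$.

On $(0,T]\times I$, put
$$
m^\alpha=\frac1g\sum_iv_ip_i^\alpha\in[1,\bar v],\qquad a_i=\frac{\sigma^2v_i}{m^\alpha},
$$
and set $a_i=0$ elsewhere. Then $a_ip_i^\alpha=q_i^\alpha\le h$, so the principle applies to $\mu_t=\pi_i^{-1}p_i^\alpha(t)\,dx$. Mixing the resulting laws with weights $\pi_i$ gives a pair $(Y,X^\alpha)$ with joint densities $p^\alpha_i$.

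In the filtration generated by $Y$ and the past of $X^\alpha$, the process $X^\alpha$ is a continuous local martingale. It starts from $0$, and $d\langle X^\alpha\rangle_t=a_Y(t,X_t^\alpha)\,dt$. By L\'evy's theorem, $W=\int a_Y^{-1/2}\,dX^\alpha$ is a Brownian motion in this filtration. Finally, $X_t^\alpha$ has density $g(t,\cdot)$, and $\E[V_t|X_t^\alpha]=m^\alpha(t,X^\alpha_t)$. So $X^\alpha$ is a calibrated model.

At time $t_*$, the only label with speed $1$ is $B_{k_0}$. Assertion $(iii)$ therefore holds with
$$
F(x,v)=\eta^{-1}\big(1-|x|/\sqrt{t_*}\big)_+\mathbf 1_{v=1}.
$$

\step{Step 4: The leverage functions are distinct.} Suppose that $m^\alpha=m^{\alpha'}$ almost everywhere. For each label $i$, the difference $\Theta$ of the two potentials solves $\pd_t\Theta=\frac12a_i\pd_x^2\Theta$, and $|\pd_t\Theta|\le h$. By~\eqref{apriori}, $\|\Theta(t)\|\to0$ as $t\to0$. Corollary~\ref{contraction} gives $\Theta=0$. Thus $p^\alpha=p^{\alpha'}$, and $\alpha=\alpha'$.

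\step{Step 5: The laws of the price are distinct.} Suppose that $X^\alpha$ and $X^{\alpha'}$ have the same law. The time derivative of the quadratic variation is a measurable function of the path. Hence, for almost every $t$, the pairs
$$
\Big(X_t^\alpha,\frac{V_t}{m^\alpha(t,X_t^\alpha)}\Big)\qquad\text{and}\qquad\Big(X_t^{\alpha'},\frac{V_t}{m^{\alpha'}(t,X_t^{\alpha'})}\Big)
$$
have the same law. Conditioning on the first component, we see that $m^\alpha(t,x)/m^{\alpha'}(t,x)$ belongs to the finite set $\{v_i(t)/v_j(t):i,j\in\Y\}$ for almost every $x\in I$.

By~\eqref{H1}, this ratio is continuous in $x\in I$ for almost every $t$, so it is constant in $x$. The constant is $1$, because $\int m^\alpha g\,dx=\E V_t=\int m^{\alpha'}g\,dx$. Step 4 now gives $\alpha=\alpha'$. \qed

\subsection{Proof of Proposition~\ref{two}}

A calibrated model is a square integrable martingale by (M2), so its densities are a solution of~\eqref{FP} on $(0,T]$. With two labels, $p_2=g-p_1$, and $q_1$ is a function of $(t,x,p_1)$ with
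$$
\frac{\pd q_1}{\pd p_1}=\frac{\sigma^2g^2v_1v_2}{(v_1p_1+v_2(g-p_1))^2}.
$$
For $0\le p_1\le g$, this lies between two positive multiples of $\sigma^2$. Given two solutions, the difference $\Theta$ of their potentials $U_1$ therefore satisfies the hypotheses of Corollary~\ref{contraction}. It tends to $0$ uniformly as $t\to0$, by~\eqref{apriori}, so it vanishes. The densities, and with them the leverage functions, coincide. \qed

\appendix

\section{The maximum principle}

The following is a special case of the parabolic Aleksandrov maximum principle, due to Krylov~\cite{Kry}; see also Tso~\cite{Tso}.

\begin{lemma}
\label{ABP}
Let $D=(t_0,t_1)\times(x_1,x_2)$ be bounded, and let $\Theta\in C(\overline D)$ with $\Theta_t,\Theta_{xx}\in L^\infty(D)$. Suppose that $\Theta_t\le c\,\Theta_{xx}$ almost everywhere, where $c$ is measurable and bounded between two positive constants. Then $\Theta$ attains its maximum on the parabolic boundary of $D$.
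\end{lemma}

\begin{corollary}
\label{contraction}
Let $0<t_0<t_1\le T$, and let $\Theta$ be continuous on $[t_0,t_1]\times\R$. Assume that $\Theta_{xx}$ is bounded and that $|\Theta_t|\le C_0h$ for some $C_0$. Assume also that $\Theta_t=c\,\Theta_{xx}$ almost everywhere in $(t_0,t_1)\times I$, where $c$ is bounded between two positive constants on $[t_0,t_1]\times J$ for each compact $J\subset I$. Then $\|\Theta(t_1)\|\le\|\Theta(t_0)\|$.
\end{corollary}

\begin{proof}
Given $\ve>0$, (M1) provides a compact interval $J\subset I$ such that $h\le\ve$ outside the interior of $J$. There, $|\Theta|\le\|\Theta(t_0)\|+C_0\ve(t_1-t_0)$. Lemma~\ref{ABP}, applied to $\pm\Theta$, extends this bound to $J$. Let $\ve\to0$.
\end{proof}

\section{General properties of the Fokker--Planck system}

\subsection{Compactness}

\begin{lemma}
\label{compact}
Let $(f^n)$ be locally bounded on $[t_0,T]\times\R$, uniformly in $n$. Suppose that $\pd_xf^n$ is bounded in $L^2(t_0,T;L^2_{\rm loc}(I))$, and that $\pd_tf^n$ is bounded in $L^\infty(t_0,T;H^{-3}_{\rm loc}(\R))$. Then a subsequence converges almost everywhere on $[t_0,T]\times I$, and weakly in $L^2_{\rm loc}(\R)$ at every time. The limit is weakly continuous in time.
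\end{lemma}

\begin{proof}
The Aubin--Lions lemma~\cite{Sim} gives compactness in $L^2(t_0,T;L^2_{\rm loc}(I))$. For each test function $\psi$, the functions $t\mapsto\int\psi f^n\,dx$ are uniformly Lipschitz, so the remaining assertions follow from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Existence and intermediate values}

We need solutions for speeds of arbitrary range, together with an intermediate value property. The a priori bound comes from the entropy, which here is a localized form of the mutual information considered in~\cite{MI}. We claim no novelty for this bound.

\begin{proposition}
\label{existence}
Let $0<t_0<t_*\le T$, and let the speeds $v_i^s(t)\in[1,\bar v]$ be continuous in $(s,t)\in[-2,2]\times[t_0,T]$. Fix a label $i_*$, a function $\psi_*\in C_c(\R)$ and a number $\alpha$, and put $\mathcal J(p)=\int\psi_*\,p_{i_*}(t_*)\,dx$. Suppose that $\mathcal J<\alpha$ for every solution on $[t_0,T]$ with $s=2$, and that $\mathcal J>\alpha$ for every solution with $s=-2$.

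Then, for some $s$, there is a solution on $[t_0,T]$ with $\mathcal J=\alpha$. For each $t_1\in[t_0,T)$ and each compact $J\subset I$, it satisfies
\begin{equation}
\label{H1}
\sum_i\int_{t_1}^T\!\!\int_J|\pd_xp_i|^2\,dx\,dt\le C_1,
\end{equation}
where $C_1$ depends only on $t_1$, $J$, $\bar v$, the number of labels and the market.
\end{proposition}

\begin{proof}
\underline{Step 1: Discretization.} Let $\Delta$ be the inverse of a large integer, and let $x_m=m\Delta$ for $|m|\le\Delta^{-2}$. Let $\varphi_m$ be the hat functions of this grid, the two extreme ones being extended by $1$ beyond it. Put
$$
g_m(t)=\frac1\Delta\int\varphi_m\,g(t)\,dx,\qquad h_m(t)=h(t,x_m),\qquad (Df)_m=\frac1{\Delta^2}\sum_{m'\sim m}(f_{m'}-f_m),
$$
where $m'\sim m$ runs over the neighbours of $m$ in the grid. Each $\varphi_m$ is a constant plus a linear combination of the functions $|\cdot-x_{m'}|$. The potential of $g$ has time derivative $h$, so $\dot g_m=\frac12(Dh)_m$ exactly.

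Consider the system of ordinary differential equations
$$
\dot p_{i,m}=\tfrac12(Dq_i)_m,\qquad q_{i,m}=v^s_i\,a_m\,p_{i,m},\qquad a_m=\frac{h_m}{\sum_jv^s_jp_{j,m}},\qquad p_{i,m}(t_0)=\pi_ig_m(t_0),
$$
with $a_m=0$ if $x_m\notin I$. As long as the unknowns are positive at the nodes in $I$, we have $q_{i,m}\ge0$ and $\sum_iq_{i,m}=h_m$, hence $\sum_ip_{i,m}=g_m$. It follows that
\begin{equation}
\label{am}
\frac{h_m}{\bar vg_m}\le a_m\le\frac{h_m}{g_m}\qquad\text{if }x_m\in I .
\end{equation}
At these nodes, $\dot p_{i,m}/p_{i,m}$ is then bounded below. At the other nodes, $\dot p_{i,m}\ge0$. So the solution exists on $[t_0,T]$, is nonnegative, and is positive at the nodes in $I$. It depends continuously on $s$.

\step{Step 2: The entropy estimate.} Let $H(r)=r\log r-r$. Take $\xi\in C_c^\infty(I)$ with $\xi\ge0$ and $\xi=1$ near $J$, and put $\xi_m=\xi(x_m)$. Then
$$
\frac d{dt}\,\Delta\sum_{i,m}\xi_mH(p_{i,m})=\frac\Delta2\sum_{i,m}\xi_m(Dq_i)_m\big(\log q_{i,m}-\log v_i^s-\log a_m\big).
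$$
We estimate the three terms for $t\in[t_1,T]$ and small $\Delta$. The term with $\log v_i^s$ is bounded after moving $D$ onto $\xi$. The term with $\log a_m$ is bounded by~\eqref{am} and (M1), since $\sum_iDq_i=Dh$.

For the remaining term, let $\bar h$ bound $h$ on $[t_1,T]\times\R$. Since $H''\ge1/\bar h$ on $(0,\bar h]$,
$$
(Dq_i)_m\log q_{i,m}\le\big(DH(q_i)\big)_m-\frac1{2\bar h}\sum_{m'\sim m}\Big(\frac{q_{i,m'}-q_{i,m}}\Delta\Big)^2 .
$$
The contribution of $DH(q_i)$ is again bounded after moving $D$ onto $\xi$. The entropy itself is bounded, because $0\le p_{i,m}\le g_m$. Integrating in time, we obtain an $L^2$ bound for the difference quotients of $q_i$ near $[t_1,T]\times J$.

The same bound holds for $p_i$. Indeed,
$$
p_{i,m}=g_m\,\frac{q_{i,m}/v_i^s}{\sum_jq_{j,m}/v_j^s},
$$
where the denominator is at least $h_m/\bar v$, and $g_m$ has bounded difference quotients near $J$. Thus the piecewise affine interpolants $p_i^\Delta$ satisfy~\eqref{H1}, uniformly in $s$ and in small $\Delta$.

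\step{Step 3: Passage to the limit.} For $\psi\in C_c^\infty(\R)$, put $\psi_m=\Delta^{-1}\int\varphi_m\psi\,dx$. For small $\Delta$,
\begin{equation}
\label{weak}
\frac d{dt}\int\psi\,p_i^\Delta\,dx=\frac\Delta2\sum_m(D\psi)_m\,q_{i,m},\qquad|(D\psi)_m|\le\|\psi''\| .
\end{equation}
So Lemma~\ref{compact} applies along any sequence $\Delta\to0$ with parameters $s_\Delta\to s$. Let $p$ be a limit.

We have $\sum_ip_i=g$, since $\sum_ip_i^\Delta\to g$ locally uniformly. By the gradient bound, the piecewise constant interpolants of $p_{i,m}$ also converge to $p_i$ in $L^2_{\rm loc}$. Those of $q_{i,m}$ then converge to the function $q_i$ in~\eqref{FP}, and~\eqref{weak} becomes $\pd_tp_i=\frac12\pd_x^2q_i$. Testing against $1$ and $x$, with the cutoff used for~\eqref{pot}, shows that $p_i$ keeps the mass and the mean of $\pi_ig(t_0)$. Hence $p$ is a solution with speeds $v^s$. It satisfies~\eqref{H1}, and $\mathcal J(p^\Delta)\to\mathcal J(p)$ along the subsequence.

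\step{Step 4: Choice of the parameter.} By Step 3 and the hypothesis, for all small $\Delta$ we have $\mathcal J(p^\Delta)<\alpha$ when $s=2$, and $\mathcal J(p^\Delta)>\alpha$ when $s=-2$. By continuity in $s$, there is $s_\Delta$ for which $\mathcal J(p^\Delta)=\alpha$. Applying Step 3 along a sequence for which $s_\Delta$ converges completes the proof.
\end{proof}

\end{document}
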